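\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}
\newtheorem*{exmp}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SLR}{SL(2,\mathbb{R})}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}

\title{Infinitely generated Veech groups of dilation surfaces\\ in every stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every stratum of genus at least two contains closed dilation surfaces with non-trivial linear holonomy whose Veech group is discrete and not finitely generated. This answers a question of Wang. These groups have infinitely many cusps and their limit sets are Cantor sets. The construction rests on hyperbolic affine automorphisms with rational eigenvalues. We also show that a surface with non-trivial holonomy which is tiled by rational rectangles has finitely many periodic points, and that branching over any rational point outside a finite set gives further examples.
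\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification:}} 32G15, 30F35 (Primary); 37E35, 57M50 (Secondary)

\section{Introduction}

A \emph{dilation surface} is a closed, connected, oriented surface $X$, with a non-empty finite subset $\Sigma$ and an atlas on $X\setminus\Sigma$ whose changes of charts are homotheties
$$
z\mapsto az+b,\qquad a>0,\ b\in\CC .
$$
We require each $v\in\Sigma$ to be a Euclidean cone point. This means that there are a neighborhood $U$ of $v$, an open disc $\Delta$ centered at $0$ and a branched covering $\delta:U\to\Delta$ of degree $k+1\geq 2$, with $\delta^{-1}(0)=\{v\}$, which is locally a chart on $U\setminus\{v\}$. We call $\delta$ a \emph{cone chart} and $k$ the \emph{order} of $v$. In genus $g$ the orders form a partition of $2g-2$, and the surfaces with a given partition form a \emph{stratum}. Some authors also allow marked points, or singularities with a dilation factor. Our examples need neither.

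Multiplying the ratios $a$ along a loop defines the \emph{linear holonomy} $H_1(X;\ZZ)\to\RR_{>0}$. When it is trivial, $X$ is a translation surface, considered up to scale. Otherwise we say that $X$ is \emph{strict}.

An \emph{affine map} between dilation surfaces is an orientation preserving homeomorphism which matches the cone points and is real affine in charts. Its derivative is well defined up to a positive factor, so it can be normalized to lie in $\SLR$. The \emph{Veech group}
$$
\Gamma(X)\subset\SLR
$$
consists of the normalized derivatives of the affine maps from $X$ to itself.

\subsection{History and prior results}

The Veech group of a translation surface is discrete \cite{Veech}. Whether it is always finitely generated remained open until McMullen \cite{McM2} and Hubert and Schmidt \cite{HS1} found counterexamples. Those of McMullen have genus two and two cone points. Those of Hubert and Schmidt are branched covers of lattice surfaces, and their cusps are studied in \cite{HS2}. In both constructions the limit set is the whole circle.

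For translation surfaces this phenomenon is subject to strong restrictions. A surface tiled by squares has a lattice Veech group, by Gutkin and Judge \cite{GJ}. In genus two with one cone point, a Veech group which contains a hyperbolic element is a lattice \cite{McM1,McM2}. Moreover, an infinitely generated Veech group contains the derivative of a pseudo-Anosov map, so only countably many surfaces have one, up to affine equivalence.

The study of the Veech groups of dilation surfaces was begun by Duryev, Fougeron and Ghazouani \cite{DFG} and continued by Tahar \cite{Tahar}. We refer to \cite{BGT} for the geometry of their cylinders, and to \cite{Molina} for surfaces of infinite type, which we do not consider. Wang \cite{Wang} adapted Thurston's construction \cite{Thurston} to obtain strict dilation surfaces on which a pair of multitwists acts by affine maps. She then asked whether such surfaces can have large Veech groups, and in particular infinitely generated ones \cite[Section 6, Question (5)]{Wang}. To our knowledge, no strict example was known.

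\subsection{Examples in every stratum}

We answer this question positively, with no restriction on the cone angles. By a \emph{cusp} of a discrete subgroup of $\SLR$ we mean an orbit of parabolic fixed points.

\begin{thm}\label{thm_main}
Let $g\geq 2$. Every stratum of genus $g$ contains a strict dilation surface whose Veech group is discrete, has infinitely many cusps, and has a Cantor set as limit set. In particular this group is not finitely generated.
\end{thm}

This includes genus two with one cone point, where translation surfaces give no example. The countability mentioned above fails as well.

\begin{thm}\label{thm_family}
In every genus $g\geq 4$ there are uncountably many strict dilation surfaces, no two of them affinely equivalent, whose Veech groups have the properties stated in Theorem \ref{thm_main}.
\end{thm}

\subsection{Rectangle-tiled surfaces}

Our second source of examples is the natural analogue of square-tiled surfaces.

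\begin{dfnt}
A dilation surface is \emph{rectangle-tiled} if it is obtained from finitely many rectangles with horizontal and vertical sides by gluing, with homotheties, each right side to a left side and each top side to a bottom side. The tiling is \emph{rational} if every rectangle has a rational aspect ratio. A point is \emph{rational} if it divides the width and the height of its rectangle in rational proportions.
\end{dfnt}

A point of $X$ is \emph{periodic} if its orbit under the group of affine automorphisms is finite. On a square-tiled surface every rational point is periodic. Non-trivial holonomy reverses the picture.

\begin{thm}\label{thm_covers}
Let $X$ be a strict dilation surface with a rational tiling by rectangles. There is a finite set $E\supset\Sigma$ such that:
\begin{enumerate}[label=(\roman*)]
\item every periodic point belongs to $E$;
\item if $p\notin E$ is a rational point, and $\widehat X\to X$ is a finite connected covering which is unramified away from $\Sigma\cup\{p\}$ and ramified at every preimage of $p$, then $\Gamma(\widehat X)$ is discrete, has infinitely many cusps and is not finitely generated.
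\end{enumerate}
\end{thm}

In (ii) one may take a double cover branched over $p$ and one cone point. The idea of branching over a non-periodic point which has rational height in many cylinders is due to Hubert and Schmidt \cite{HS1}. Part (i) is the counterpart of a theorem of Gutkin, Hubert and Schmidt \cite{GHS} on non-arithmetic translation surfaces.

\subsection{Outline of the proof of Theorem \ref{thm_main}}

Ratios of moduli of parallel cylinders are affine invariants, so they can be used to tell cusps apart. Section \ref{sec_ratios} reduces the problem to finding infinitely many such ratios on one surface.

In Section \ref{sec_move} we move one cone point of a surface $X$ by a small vector $r$ and obtain a surface $X_r$. If an affine automorphism fixes this point and has derivative $D$ there, then $X_r$ and $X_{Dr}$ are affinely equivalent. We choose $r$ on the contracted eigenline, so that $Dr=r/\lambda$. The surfaces $X_{r/\lambda^n}$ are then all affinely equivalent, while the ratios of their horizontal moduli vary with $n$. To get a cusp for each $n$, these moduli must stay commensurable, and for this we need $\lambda$ to be rational.

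This cannot happen on a translation surface, where $\lambda$ is an algebraic unit. In Section \ref{sec_examples} we show that the holonomy can be chosen to make $\lambda$ an integer. Section \ref{sec_covers}, which is independent of Sections \ref{sec_move} and \ref{sec_examples}, contains the proof of Theorem \ref{thm_covers}.

\subsection{Cylinders and twists}\label{sub_twist}

Directions, seen as points of $\RR P^1$, are well defined on a dilation surface. A \emph{flat cylinder} is an open subset $C$ of $X\setminus\Sigma$ isomorphic to the quotient of a strip by a translation parallel to it. Its height and circumference are defined up to a common factor, and their quotient is its \emph{modulus} $m(C)$.

\begin{dfnt}
A direction is \emph{periodic} if every leaf in this direction issued from a cone point is a saddle connection, and these saddle connections cut $X$ into flat cylinders. It is \emph{parabolic} if moreover the ratios of the moduli of these cylinders are rational.
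\end{dfnt}

We recall the twists of Thurston and Veech. Suppose that finitely many horizontal segments cut $X$ into horizontal flat cylinders, and that $\alpha>0$ satisfies $\alpha\, m(C)\in\ZZ$ for each of them. On a cylinder $(\RR/w\ZZ)\times(0,h)$, the map $(x,y)\mapsto(x+\alpha y,y)$ extends by the identity to both boundary components. Since homotheties commute with linear maps, these maps fit together into an affine automorphism of $X$. It fixes the horizontal segments pointwise and has derivative
$\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$.
The same holds in any direction. Hence every parabolic direction is the fixed point of a parabolic element of $\Gamma(X)$.

\subsection{Fuchsian groups}

We identify $\RR P^1$ with the boundary of the hyperbolic plane. The only outside results that we use are the following classical facts.

\begin{thm}[see {\cite[Chapters 5 and 10]{Beardon}}]\label{thm_fuchs}
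Let $\Gamma$ be a discrete subgroup of $\SLR$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is finitely generated, it has finitely many cusps.
\item If $\Gamma$ has two distinct parabolic fixed points, its limit set is the closure of the orbit of either of them, and it is the whole circle or a Cantor set.
\end{enumerate}
\end{thm}

\section{Infinitely many ratios give infinitely many cusps}\label{sec_ratios}

We start with the inequality from which discreteness will follow.

\begin{lem}\label{lem_angle}
If two flat cylinders $C$ and $C'$ meet, and their directions make an angle $\theta\in(0,\pi)$, then
$$
m(C)\,m(C')\leq\sin^2\theta .
$$
\end{lem}

\begin{proof}
Take a chart at a point of $C\cap C'$. Its inverse extends to universal coverings $S\to C$ and $S'\to C'$, where $S$ and $S'$ are strips in the plane. Let $h,h'$ be the heights and $w,w'$ the circumferences, measured in this plane. The two coverings agree on the parallelogram $S\cap S'$ by analytic continuation.

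The sides of this parallelogram which are parallel to $S$ have length $h'/\sin\theta$. If this length were larger than $w$, a closed leaf of $C$ would be contained in $C'$. This is impossible, because the height function of $C'$ would be strictly monotone along it. So $h'\leq w\sin\theta$. In the same way $h\leq w'\sin\theta$, and we multiply the two inequalities.
\end{proof}

Let $\Rat(X)$ be the set of all numbers $m(C)/m(C')$, where $C$ and $C'$ are two cylinders of one and the same parabolic direction. An affine map multiplies all the moduli in a given direction by the same factor. Therefore affinely equivalent surfaces have the same set $\Rat$.

\begin{prop}\label{prop_criterion}
If $\Rat(X)$ is infinite, then $\Gamma(X)$ is discrete, has infinitely many cusps and is not finitely generated. If in addition $X$ has a closed geodesic which avoids $\Sigma$ and has non-trivial linear holonomy, then the limit set of $\Gamma(X)$ is a Cantor set.
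\end{prop}

\begin{proof}
Each parabolic direction contributes finitely many ratios, so there are infinitely many parabolic directions.

Let $\xi$ be one of them and let $C$ be one of its cylinders. Suppose that $g_n\in\Gamma(X)$ tends to the identity. The image of $C$ under an automorphism with derivative $g_n$ is a flat cylinder of direction $g_n\xi$, whose modulus tends to $m(C)$. Being open, it meets one of the finitely many cylinders of $\xi$. The angle between $g_n\xi$ and $\xi$ tends to $0$, so Lemma \ref{lem_angle} forces $g_n\xi=\xi$ for large $n$. Applying this to three directions, we find that $g_n$ is the identity for large $n$. Thus $\Gamma(X)$ is discrete.

Two parabolic directions in the same orbit contribute the same ratios. So the parabolic directions form infinitely many orbits, each of which is a cusp. By Theorem \ref{thm_fuchs}(i), the group is not finitely generated.

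Finally, take a closed geodesic as in the statement. Its return map to a small transversal is affine with slope different from $1$, so its fixed point persists when the direction is slightly changed. Hence there is an open interval $J$ of directions, each having a closed leaf with non-trivial holonomy. No direction in $J$ is periodic. The orbit of $\xi$ therefore avoids $J$, and we conclude by Theorem \ref{thm_fuchs}(ii).
\end{proof}

\section{Moving a cone point}\label{sec_move}

Fix a cone point $v$ of $X$ and a cone chart $\delta:U\to\Delta$. We use the classical operation of moving a branch point, see for instance \cite{CDF}.

Given $r\in\Delta$, choose a compactly supported homeomorphism $\psi$ of $\Delta$ with $\psi(0)=r$. Keep the charts of $X$ outside $\delta^{-1}(\operatorname{supp}\psi)$, and on $U\setminus\{v\}$ use the local restrictions of $\psi\circ\delta$ as charts. This defines a dilation surface $X_r$, in the same stratum and with the same linear holonomy as $X$.

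Up to isomorphism, $X_r$ does not depend on $\psi$. Indeed, if $\psi'$ is another choice, then $\psi'^{-1}\psi$ fixes $0$ and has compact support. It lifts through $\delta$ to a compactly supported homeomorphism of $U$, and this lift, extended by the identity, is an isomorphism between the two structures.

\subsection{Action of an affine automorphism}

\begin{lem}\label{lem_equiv}
Let $\phi$ be an affine automorphism of $X$ which fixes $v$, and let $D$ be the linear map such that $\delta\circ\phi=D\circ\delta$ near $v$. There is a disc $\Delta'$ centered at $0$ such that $X_r$ and $X_{Dr}$ are affinely equivalent for all $r\in\Delta'$.
\end{lem}

\begin{proof}
Take $\Delta'$ so small that $\Delta'$ and $D\Delta'$ lie in $\Delta$, that $\phi$ maps $\delta^{-1}(\Delta')$ onto $\delta^{-1}(D\Delta')$, and that $\delta\circ\phi=D\circ\delta$ on $\delta^{-1}(\Delta')$. Define $X_r$ with a homeomorphism $\psi$ supported in $\Delta'$, and define $X_{Dr}$ with $\psi'=D\psi D^{-1}$. On $\delta^{-1}(\Delta')$ we have
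$$
(\psi'\circ\delta)\circ\phi=D\circ(\psi\circ\delta).
$$
Away from the supports the charts have not changed. So $\phi$ is an affine map from $X_r$ to $X_{Dr}$.
\end{proof}

\subsection{Variation of the moduli}

In this subsection and the next one we assume the following.
\begin{enumerate}[label=(H)]
\item The horizontal direction is periodic, and every horizontal saddle connection with an endpoint at $v$ is a loop with trivial linear holonomy.
\end{enumerate}
Let $K$ be the union of these loops. The chart $\delta$, continued along a loop, gives it a length, and by (H) this length does not depend on the end from which we start. For a horizontal cylinder $C$, let $W^+(C)$ be the total length of its top boundary if this boundary lies in $K$, and let $W^+(C)=\infty$ otherwise. Define $W^-(C)$ in the same way with the bottom boundary, and put
$$
\kappa(C)=\frac{1}{W^+(C)}-\frac{1}{W^-(C)} .
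$$

\begin{lem}\label{lem_moduli}
For all small enough $r$, the horizontal direction of $X_r$ is periodic. Its cylinders $C_r$ are in bijection with the horizontal cylinders $C$ of $X$, and
$$
m(C_r)=m(C)+\kappa(C)\Imm(r).
$$
\end{lem}

\begin{proof}
By (H), the form $d\delta$ extends to a neighborhood of $K$, where it defines a translation structure with real periods. So $y=\Imm\delta$ extends to a function on this neighborhood, which vanishes on $K$. For small $\epsilon$, the set $N=\{|y|<\epsilon\}$ is connected. It is the union of $K$ and of disjoint collars, one for each boundary component of a cylinder which lies in $K$. Each collar has height $\epsilon$, and its circumference is the corresponding number $W^\pm(C)$. We have $y<0$ on the collars at the top of a cylinder, and $y>0$ on those at the bottom.

Let $\Delta_\epsilon\subset\Delta$ be the disc of radius $\epsilon$, so that $\delta^{-1}(\Delta_\epsilon)\subset N$. Take $r\in\Delta_\epsilon$, write $\beta=\Imm(r)$, and choose $\psi$ supported in $\Delta_\epsilon$. In $X_r$, the set $N$ still carries a translation structure. Its height function $y_r$ is equal to $\Imm(\psi\circ\delta)$ on $\delta^{-1}(\Delta_\epsilon)$ and to $y$ elsewhere. This is a proper map from $N$ to $(-\epsilon,\epsilon)$, and the only cone point of $N$ lies at level $\beta$.

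Every other level is thus a finite union of closed leaves. Consequently the components of $\{y_r<\beta\}$ and of $\{y_r>\beta\}$ are flat cylinders, of heights $\epsilon+\beta$ and $\epsilon-\beta$ respectively. Nothing has changed near the levels $\pm\epsilon$. So these cylinders correspond one to one to the collars and have the same circumferences.

The level $\beta$ contains no regular closed leaf. Otherwise this leaf and the two adjacent cylinders would form a connected component of $N$ not containing $v$. So this level is a union of saddle connections, and the horizontal direction of $X_r$ is periodic. In passing from $C$ to $C_r$, a top collar of modulus $\epsilon/W^+(C)$ is replaced by one of modulus $(\epsilon+\beta)/W^+(C)$, and a bottom collar of modulus $\epsilon/W^-(C)$ by one of modulus $(\epsilon-\beta)/W^-(C)$. This gives the formula.
\end{proof}

\subsection{Rational eigenvalues}

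\begin{prop}\label{prop_rational}
In addition to (H), suppose that:
\begin{enumerate}[label=(\alph*)]
\item $m(C)$ and $\kappa(C)$ are rational for every horizontal cylinder $C$;
\item there are horizontal cylinders $C$ and $C'$ with $\kappa(C)>0>\kappa(C')$;
\item there are $\phi$ and $D$ as in Lemma \ref{lem_equiv}, a rational number $\lambda>1$ and a vector $u\in\CC$, such that $Du=u/\lambda$ and $\Imm(u)$ is a non-zero rational number.
\end{enumerate}
Then $\Rat(X_{su})$ is infinite for every small enough rational number $s>0$.
\end{prop}

\begin{proof}
Put $r_n=s\lambda^{-n}u$ for $n\geq 0$. If $s$ is small, Lemmas \ref{lem_equiv} and \ref{lem_moduli} apply to all these vectors. Since $Dr_n=r_{n+1}$, all the surfaces $X_{r_n}$ are affinely equivalent to $X_{su}$.

The numbers $\beta_n=\Imm(r_n)$ are rational and pairwise distinct. By (a), the horizontal moduli of $X_{r_n}$ are rational, so the horizontal direction of $X_{r_n}$ is parabolic. Therefore
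$$
\frac{m(C)+\kappa(C)\beta_n}{m(C')+\kappa(C')\beta_n}\in\Rat(X_{r_n})=\Rat(X_{su}).
$$
By (b), this quotient is a strictly increasing function of $\beta_n$. It thus takes infinitely many values.
\end{proof}

\section{Construction of the surfaces}\label{sec_examples}

\subsection{Surfaces with one vertical cylinder}

Let $\pi$ be an involution of $\ZZ/n\ZZ$, and let $h=(h_j)_{j\in\ZZ/n\ZZ}$ be positive numbers with sum $\nu$. Cut the cylinder $[0,1]\times(\RR/\nu\ZZ)$ into consecutive rectangles $R_j$ of width $1$ and height $h_j$, with $R_{j+1}$ above $R_j$. For each $j$, glue the right side of $R_j$ to the left side of $R_{\pi(j)}$ by a homothety. We denote the resulting surface by $X(\pi,h)$.

Let $\gamma_j$ be the top side of $R_j$, with left endpoint $a_j$ and right endpoint $b_j$. The gluing identifies
\begin{equation}\label{eq_corners}
b_j\sim a_{\pi(j)}\qquad\text{and}\qquad b_{j-1}\sim a_{\pi(j)-1}.
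\end{equation}
We record this in a graph $\GG$ with vertex set $\ZZ/n\ZZ$. Each transposition $(j\ \pi(j))$ of $\pi$ contributes the two edges $\{j,\pi(j)\}$ and $\{j-1,\pi(j)-1\}$. The degree of the vertex $i$ is the number of elements of $\{i,i+1\}$ moved by $\pi$.

\begin{dfnt}
The involution $\pi$ is \emph{admissible} if every component of $\GG$ is a path with at least one edge.
\end{dfnt}

Suppose that $\pi$ is admissible. As $\GG$ has no cycle, there are positive numbers $L_i$ such that
\begin{equation}\label{eq_L}
L_j\,h_j=L_{\pi(j)}\,h_{\pi(j)}\qquad\text{and}\qquad L_{j-1}\,h_j=L_{\pi(j)-1}\,h_{\pi(j)}\qquad\text{for all } j,
\end{equation}
since these relations amount to one equation for each edge. The $L_i$ are unique up to one factor for each component, and they can be taken rational when the $h_j$ are rational.

\begin{lem}\label{lem_surface}
If $\pi$ is admissible, then $X(\pi,h)$ is a dilation surface. Its cone points correspond to the components of $\GG$, and the order of a cone point is the number of edges of its component. Each cone point satisfies (H). The horizontal loops at the cone point of a component $P$ are the $\gamma_i$ with $i\in P$, and they have lengths $L_i$ in a suitable cone chart.
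\end{lem}

\begin{proof}
By \eqref{eq_corners}, an edge $\{i,i'\}$ identifies $a_i$ with $b_{i'}$ and $b_i$ with $a_{i'}$. The remaining identifications come from the fixed points of $\pi$. They are of the form $a_i\sim b_i$ and occur exactly at the two ends of each path. So a path $P$ with $k$ edges gives a single point $v$ of the surface, surrounded by $2k+2$ half-discs.

For $i\in P$, set $\delta(z)=L_i(z-a_i)$ near $a_i$ and $\delta(z)=L_i(z-b_i)$ near $b_i$. The relations \eqref{eq_L} say precisely that these maps agree along the glued sides. They define a cone chart of degree $k+1$ at $v$. The segment $\gamma_i$ is a loop at $v$, along which $\delta$ continues to $\delta+L_i$. It therefore has trivial linear holonomy and length $L_i$.

The loops $\gamma_i$ cut the surface into horizontal flat cylinders $C_j=R_j\cup R_{\pi(j)}$, one for each orbit of $\pi$. Indeed, after rescaling $R_j$ and $R_{\pi(j)}$ to the same height, their vertical sides are glued by translations.
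\end{proof}

The same rescaling gives the moduli:
\begin{equation}\label{eq_mod}
m(C_j)=h_j\quad\text{if }\pi(j)=j,\qquad\qquad
\frac{1}{m(C_j)}=\frac{1}{h_j}+\frac{1}{h_{\pi(j)}}\quad\text{otherwise.}
\end{equation}

\begin{lem}\label{lem_strata}
Let $g\geq2$. Every partition of $2g-2$ is the list of the numbers of edges of the components of $\GG$, for some admissible involution which fixes $0$.
\end{lem}

\begin{proof}
We build $\pi$ from blocks of consecutive letters. The block $\mathsf F$ is one fixed letter. The block $\mathsf T$ is two letters which are exchanged. The block $\mathsf S$ is three letters, of which the outer ones are exchanged and the middle one is fixed. Consider two kinds of words, starting at a letter $f$.
\begin{itemize}
\item The word $\mathsf F\mathsf T^a$, with $a\geq1$, contributes the path $f,f+1,\dots,f+2a$. It has $2a$ edges.
\item The word $\mathsf F\mathsf T^a\mathsf S\mathsf T^b$, with $a,b\geq0$, contributes two paths. If $j=f+2a+1$ is the first letter of $\mathsf S$, they are
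$$
f,\,f+1,\dots,\,j-1,\,j+1\qquad\text{and}\qquad j,\,j+2,\,j+3,\dots,\,j+2b+2 .
$$
They have $2a+1$ and $2b+1$ edges.
\end{itemize}
Each word begins with a fixed letter, so its edges join only its own letters. A partition of $2g-2$ has an even number of odd parts. We group these in pairs and, starting at $0$, concatenate one word for each even part and one for each pair.
\end{proof}

\subsection{Verification of the hypotheses}\label{sub_verif}

Let $\pi$ be admissible. Let $P$ be the component of $\GG$ containing $0$, and let $v$ and $\delta$ be the corresponding cone point and cone chart.

\paragraph{The signs of $\kappa$.}
Put $e_i=1/L_i$ for $i\in P$, and $e_i=0$ for $i\notin P$. We claim that
\begin{equation}\label{eq_kappa}
\kappa(C_j)=m(C_j)\,\frac{e_j-e_{j-1}}{h_j}.
\end{equation}
This is immediate when $\pi(j)=j$. Otherwise the top boundary of $C_j$ is $\gamma_j\cup\gamma_{\pi(j)}$. If $j\in P$, then \eqref{eq_L} and \eqref{eq_mod} give
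$$
W^+(C_j)=L_j+L_{\pi(j)}=L_jh_j\Bigl(\frac1{h_j}+\frac1{h_{\pi(j)}}\Bigr)=\frac{L_jh_j}{m(C_j)},
$$
and if $j\notin P$, then $W^+(C_j)=\infty$. The bottom boundary is treated in the same way, which proves \eqref{eq_kappa}.

The differences $e_j-e_{j-1}$ add up to zero. Hence condition (b) of Proposition \ref{prop_rational} holds unless $e$ is constant. If $e$ is constant, then $P$ is the whole graph and all the $L_i$ are equal, so that $h_j=h_{\pi(j)}$ for all $j$ by \eqref{eq_L}.

\paragraph{A closed geodesic with non-trivial holonomy.}
Suppose that $h_j\neq h_{\pi(j)}$ for some $j$. Inside the vertical cylinder, join the midpoint of the left side of $R_{\pi(j)}$ to the midpoint of the right side of $R_j$ by a segment. Its endpoints are glued together. We get a closed geodesic which avoids $\Sigma$ and has holonomy $(h_{\pi(j)}/h_j)^{\pm1}\neq1$. It is still present in $X_r$ for small $r$, because $\psi$ can then be supported in a small disc.

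\paragraph{A hyperbolic automorphism.}
Suppose that all the moduli \eqref{eq_mod} are integers. By Subsection \ref{sub_twist} there is a horizontal twist $A$ with $\alpha=1$. There is also the twist $B:(x,y)\mapsto(x,y+\nu x)$ of the vertical cylinder. Each of them fixes pointwise a segment issued from $v$, so its derivative in the chart $\delta$ is unipotent, with no scalar factor. The automorphism $\phi=A\circ B$ thus fixes $v$, with
$$
D=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \nu&1\end{pmatrix}=\begin{pmatrix}1+\nu&1\\ \nu&1\end{pmatrix}.
$$
If the total height has the form
\begin{equation}\label{eq_nu}
\nu=\lambda+\frac1\lambda-2\qquad\text{with $\lambda>1$ rational,}
\end{equation}
then $u=-1+i(\lambda-1)$ satisfies $Du=u/\lambda$, and condition (c) holds.

\subsection{End of the proof of Theorem \ref{thm_main}}

Given a stratum, take $\pi$ as in Lemma \ref{lem_strata}. Let $q$ be a large integer, and put
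$$
t=\frac{q+1}{q},\qquad \lambda=q(q+1),\qquad\text{so that}\qquad t+\frac1t=2+\frac1\lambda .
$$
We choose the heights as follows.
\begin{itemize}
\item One transposition receives the heights $1+t$ and $1+1/t$. Its cylinder has modulus $1$, and these two heights add up to $4+1/\lambda$.
\item Every other transposition receives the heights $2$ and $2$. Its cylinder has modulus $1$.
\item Every fixed letter other than $0$ receives the height $1$.
\end{itemize}
The sum of these heights is $M+1/\lambda$, where $M$ is an integer which depends only on $\pi$. We finally set $h_0=\lambda-2-M$, which is a positive integer when $q$ is large.

All the moduli are integers and \eqref{eq_nu} holds, which gives (c). All the heights are rational, so \eqref{eq_kappa} gives (a). Since $t\neq1$, condition (b) holds and there is a closed geodesic with non-trivial holonomy. By Proposition \ref{prop_rational}, the set $\Rat(X_{su})$ is infinite for small rational $s>0$. The surface $X_{su}$ is strict and lies in the given stratum, and Proposition \ref{prop_criterion} completes the proof. \qed

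\begin{exmp}
In genus two with one cone point we have $n=3$, $\pi=(1\ 2)$ and $M=4$. The choice $q=3$ gives
$$
h=\Bigl(6,\frac73,\frac74\Bigr),\qquad \nu=\frac{121}{12},\qquad \lambda=12,\qquad u=-1+11i,\qquad L=\Bigl(1,\frac43,\frac{16}9\Bigr).
$$
For every $k\geq0$, the surface $X_{su}$ has a parabolic direction made of two cylinders whose moduli are proportional to
$$
6+\frac{7}{16}\cdot\frac{11s}{12^{k}}\qquad\text{and}\qquad 1-\frac{3}{28}\cdot\frac{11s}{12^{k}} .
$$
\end{exmp}

\subsection{End of the proof of Theorem \ref{thm_family}}

Let $g\geq4$, and let $\pi$ be given by the word $\mathsf F\mathsf T\,\mathsf F\mathsf T^{g-2}$. The cone points have orders $2$ and $2g-4$, and $P=\{0,1,2\}$. Put $h_0=h_3=1$ and $h_1=h_2=2$. Give the $i$-th of the remaining $g-2$ transpositions the heights $1+t_i$ and $1+1/t_i$, where $t_i$ is any positive real number. All the moduli are equal to $1$, and
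$$
\nu=4g-2+\sum_{i=1}^{g-2}\Bigl(t_i+\frac1{t_i}-2\Bigr).
$$
Thus \eqref{eq_nu} holds with $\lambda=4g$ as soon as
\begin{equation}\label{eq_sphere}
\sum_{i=1}^{g-2}\Bigl(t_i+\frac1{t_i}-2\Bigr)=\frac1{4g}.
\end{equation}
We may take $L_0=L_1=L_2=1$. Then $\kappa(C_0)=1$, $\kappa(C_3)=-1$, and $\kappa$ vanishes on the other cylinders. So (a) and (b) hold whatever the $t_i$ are. By \eqref{eq_sphere}, some $t_i$ is different from $1$. As before, Propositions \ref{prop_rational} and \ref{prop_criterion} give a surface $X_{su}$ with all the required properties.

The image of the linear holonomy is a countable group which is invariant under affine equivalence. By Subsection \ref{sub_verif} it contains $t_1$. Since $g-2\geq2$, the number $t_1$ takes uncountably many values on the solutions of \eqref{eq_sphere}. Hence our surfaces fall into uncountably many affine classes. \qed

\section{Periodic points and branched covers}\label{sec_covers}

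Let $X$ be a strict surface with a rational tiling by rectangles. The rectangles are arranged in cyclic \emph{rows} and \emph{columns}. After rescaling the rectangles of a row to height $1$, we see that its interior is a flat cylinder of rational circumference. The cylinders of the horizontal direction are stacks of rows, so they have rational moduli. The same is true vertically.

By Subsection \ref{sub_twist} there is a horizontal twist $A$, with $\alpha$ a positive integer, which fixes pointwise the horizontal sides of all the rectangles. Let $B$ be a vertical twist with the analogous property, and let $G$ be the group generated by $A$ and $B$. It preserves the set of rational points. We define $E$ as the set of points whose $G$-orbit is finite. This set contains $\Sigma$ and all the periodic points.

\subsection{There are finitely many finite orbits}

The idea is that infinitely many finite orbits would equidistribute towards an invariant area form. A strategy of this kind is used by Cantat and Dujardin \cite{CD} for automorphisms of projective surfaces. In our setting the argument is elementary.

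\begin{prop}\label{prop_finite}
The set $E$ is finite.
\end{prop}

\begin{proof}
Suppose that there are infinitely many finite orbits $O_1,O_2,\dots$ They are pairwise disjoint. Let $\mu_n$ be the uniform probability measure on $O_n$. After extraction, $\mu_n$ converges weakly to a probability measure $\mu$ on $X$.

\paragraph{Most points have long orbits under both twists.}
For $Q\geq1$, let $H_Q$ be the set of points whose $A$-orbit has at most $Q$ elements. In a row of height $1$, the map $A$ rotates the leaf at height $y$ by the fraction $Ny$ of a turn, where $N$ is a positive integer. So $H_Q$ is a finite union of horizontal segments. Likewise, the set $V_Q$ defined with $B$ is a finite union of vertical segments. Hence $H_Q\cap V_{Q'}$ is finite, and it is disjoint from $O_n$ for large $n$.

Every vertical leaf in the interior of a column meets $H_Q$ in at most $K_Q$ points, for some constant $K_Q$. For large $n$, a $B$-orbit in $O_n$ which meets $H_Q$ has more than $Q'$ points, and they all lie on one such leaf. Thus $\mu_n(H_Q)\leq K_Q/Q'$. As $Q'$ is arbitrary, and by symmetry,
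\begin{equation}\label{eq_small}
\mu_n(H_Q)\to0\qquad\text{and}\qquad\mu_n(V_Q)\to0\qquad\text{for every }Q.
\end{equation}

\paragraph{Averaging along the leaves.}
Let $f$ be a continuous function on $X$. In the interior of a row, let $\bar f$ be the mean of $f$ along the horizontal leaves. On the horizontal sides put $\bar f=f$. A finite $A$-orbit with more than $Q$ points is equally spaced on its leaf. By uniform continuity of $f$ on the closed rows, the mean of $f-\bar f$ over such an orbit tends to $0$ uniformly as $Q\to\infty$. Together with \eqref{eq_small}, this gives
\begin{equation}\label{eq_average}
\int (f-\bar f)\,d\mu_n\to0 .
\end{equation}
The same holds for vertical means.

\paragraph{The sides have measure zero.}
Let $x\in[0,1]$ be the normalized horizontal coordinate in each rectangle. For $0<\eta<1/2$, put
$$
f=\max\Bigl(0,\,1-\frac{\min(x,1-x)}{\eta}\Bigr).
$$
This function is continuous on $X$ and equals $1$ on the vertical sides. We have $\bar f=\eta$ outside $H_1$. By \eqref{eq_small} and \eqref{eq_average}, the union of the vertical sides has $\mu$-measure at most $\eta$, hence zero. The horizontal sides have measure zero for the same reason.

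\paragraph{The limit is an area form.}
If $f$ has compact support in the interior of a row, then $\bar f$ is continuous, and \eqref{eq_average} gives $\int f\,d\mu=\int\bar f\,d\mu$. So the restriction of $\mu$ to the interior of each row is invariant under horizontal translations. Similarly, its restriction to the interior of each column is invariant under vertical translations. On each open rectangle both partial derivatives of $\mu$ vanish, so $\mu$ is a constant multiple of Lebesgue measure there.

Now take two adjacent rectangles, scaled so that they are glued by a translation. By the invariance in their common row or column, $\mu$ has the same density on both. Since $X$ is connected and $\mu$ has mass one, all the densities are positive. Rescale each rectangle so that its density becomes $1$. All the gluings are then translations, which contradicts the assumption that $X$ is strict.
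\end{proof}

\subsection{End of the proof of Theorem \ref{thm_covers}}

Proposition \ref{prop_finite} gives (i). For (ii), let $p\notin E$ be rational, and let $d$ be the degree of the covering. The orbit $Gp$ is infinite. So it cannot be contained both in finitely many horizontal segments and in finitely many vertical segments. Exchanging the two directions if necessary, we may assume that it meets infinitely many leaves of one cylinder $C$ of the horizontal direction.

Take $\phi\in G$ with $\phi(p)\in C$, and let $\tau\in(0,1)$ be the height of $\phi(p)$ in $C$ divided by the height of $C$. This number is rational, and it takes infinitely many values as $\phi$ varies. Let $\xi$ be the direction which $\phi$ sends to the horizontal. The saddle connections of direction $\xi$ and the closed leaf through $p$ cut $X$ into flat cylinders with commensurable moduli. The moduli of the two pieces of $\phi^{-1}(C)$ have ratio $\tau/(1-\tau)$.

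The cone points of $\widehat X$ are exactly the preimages of $\Sigma\cup\{p\}$. So $\xi$ is periodic on $\widehat X$, and its cylinders are the components of the preimages of the cylinders above. A covering of degree $k$ between flat cylinders divides the modulus by $k$. Hence $\xi$ is parabolic on $\widehat X$, and
$$
\frac{k'}{k}\cdot\frac{\tau}{1-\tau}\in\Rat(\widehat X)\qquad\text{for some integers }1\leq k,k'\leq d .
$$
There are finitely many pairs $(k,k')$ and infinitely many values of $\tau$. Therefore $\Rat(\widehat X)$ is infinite, and Proposition \ref{prop_criterion} applies. \qed

\end{document}
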